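\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\newcommand{\bG}{\mathbb{G}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\oA}{\overline{\mathcal{A}}}
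\newcommand{\uX}{\underline{X}}
\newcommand{\uY}{\underline{Y}}
\newcommand{\oX}{\overline{X}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sDiv}{\mathcal{D}iv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dv}{div}

\title[Log $p$-divisible groups over normal bases]{Log $p$-divisible groups and log abelian schemes over normal bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a semi-abelian scheme over a regular scheme, abelian over the complement $U$ of a normal crossings divisor. Inoue proved that $G_U[p^\infty]$ has a unique extension to a log $p$-divisible group, and asked whether $G$ comes from a unique log abelian scheme. We answer this question affirmatively, and we remove the regularity and normal crossings assumptions from both statements. Over a normal base, we give necessary and sufficient conditions for the two extensions to exist, in terms of the period pairing of Faltings and Chai. They always hold over log regular bases. The main tool is a log enlargement of semi-abelian schemes of varying toric rank, which uniformizes every log abelian scheme.
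\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When an abelian scheme degenerates to a semi-abelian scheme $G$, the groups $G[n]$ lose points and are no longer finite over the base. Log geometry restores the missing points. The basic case is that of a complete discrete valuation ring with fraction field $K$, where Kato and Zhao extended $G_K[p^\infty]$ to a log $p$-divisible group (\cite[4.3]{Kat23}, \cite{Zha21}).

Inoue \cite{Ino25} treated bases of higher dimension. Suppose that the base is regular and that $G$ is abelian over the complement $U$ of a normal crossings divisor $D$. He proved that $G_U[p^\infty]$ has a unique log extension, and that so does $G_U[n]$ if $n$ is invertible at the generic points of $D$. He also asked whether $G$ is the semi-abelian part of a unique log abelian scheme (\cite[Question 1.1]{Ino25}). Such an object provides all of these extensions at once.

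In this paper we determine when these extensions exist over a normal base. Let $(S,\cM)$ be an fs log scheme with $S$ locally noetherian and normal, and assume that the open set $U$ where $\cM$ is trivial is dense. We call $\cM$ \emph{divisorial} if it is the sheaf of all functions invertible on $U$. We call it \emph{root-closed} if $\cM\subset\cO_S$ and a function lies in $\cM$ whenever one of its positive powers does. By \cite[Theorems 4.1 and 11.6]{Kat94},
\[
\text{log regular}\ \Longrightarrow\ \text{normal and divisorial}\ \Longrightarrow\ \text{normal and root-closed}.
\]
Let $\mathrm{DEG}(S,U)$ be the category of semi-abelian schemes over $S$ that are abelian over $U$. For such a $G$, let $\uX$ and $\uY$ be the character sheaves of $G$ and of its dual. Faltings and Chai defined a \emph{period pairing}
\[
b\colon \uX\times\uY\to\sDiv_S
\]
with values in Cartier divisors. Its multiplicity along a prime divisor is the usual monodromy pairing. If $\cM\subset\cO_S$, then $\oM^{\gp}=\cM^{\gp}/\cO_S^\times$ is a subsheaf of $\sDiv_S$.

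\begin{mainthm}\label{A}
Suppose that $\cM$ is root-closed, and let $G\in\mathrm{DEG}(S,U)$. For every prime $p$, the following are equivalent.
\begin{enumerate}
\item $G_U[p^\infty]$ extends to a log $p$-divisible group over $(S,\cM)$.
\item The period pairing $b$ takes values in $\oM^{\gp}$.
\end{enumerate}
The extension is unique. If $\cM$ is divisorial, in particular if $(S,\cM)$ is log regular, these conditions hold for every $G$.
\end{mainthm}

At finite level we need no assumption on $n$, provided that the extension is required to contain $G[n]$.

\begin{mainthm}\label{B}
Under the equivalent conditions of Theorem \ref{A}, for every $n\geq1$ there is a unique log finite group scheme over $(S,\cM)$ that extends $G_U[n]$ and contains $G[n]$ as a strict open subgroup.
\end{mainthm}

The next theorem answers Inoue's question. Let $\phi\colon\uY\to\uX$ be induced by any polarization of the generic fibers of $G$.

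\begin{mainthm}\label{C}
Suppose that $\cM\subset\cO_S$. Then taking the semi-abelian part is a fully faithful functor
\[
\{\text{log abelian schemes over }(S,\cM)\}\longrightarrow \mathrm{DEG}(S,U).
\]
An object $G$ is in the essential image if and only if $b$ takes values in $\oM^{\gp}$ and $b(\phi y,y)\in\oM$ for all local sections $y$ of $\uY$. If $\cM$ is divisorial, in particular if $(S,\cM)$ is log regular, the functor is an equivalence.
\end{mainthm}

Theorem \ref{classification} classifies log abelian schemes without the assumption $\cM\subset\cO_S$. We can also start without a log structure and with no condition on the locus of degeneration.

\begin{maincor}\label{D}
Let $G$ be a semi-abelian scheme over a locally noetherian normal scheme $S$, and suppose that the open set $U$ over which $G$ is abelian is dense.
\begin{enumerate}
\item If $S$ is regular, it carries a canonical root-closed fs log structure $\cM_G$, trivial exactly on $U$, for which $G$ satisfies the conditions of Theorems \ref{A} and \ref{C}.
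\item In general, \'etale locally on $S$ there is an fs log structure, trivial exactly on $U$, over which $G$ is the semi-abelian part of a log abelian scheme.
\end{enumerate}
\end{maincor}

\begin{rem}
\begin{enumerate}
\item Normality cannot be omitted. Example \ref{tacnode} is a degeneration over a tacnode whose $p$-divisible group has no log extension for any generically trivial fs log structure.
\item Root-closedness cannot be omitted from the uniqueness assertion. For the log structure on $\mathbb{C}[[t]]$ generated by $t^2$, the Kummer cover $x^2=t^2$ splits generically, and one can twist an extension by the corresponding quadratic character.
\item The condition on $b$ is a real restriction. Give $k[[x,y]]$ the log structure generated by $xy$. By Theorem \ref{A}, the $p$-divisible group of the Tate curve with parameter $x^iy^j$ extends if and only if $i=j$.
\item We do not claim that the local log structures in Corollary \ref{D}(2) can be glued.
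\end{enumerate}
\end{rem}

\begin{rem}
Several cases of Inoue's question were known from the work of Kajiwara, Kato and Nakayama: complete discrete valuation rings \cite{KKN19}, polarized families over smooth complex varieties \cite{KKN08a}, and families pulled back from a toroidal compactification \cite{KKN21}. For Jacobians of nodal curves, the log abelian scheme is the log Jacobian of Molcho and Wise \cite{MW22}.
\end{rem}

We now describe the proof. The argument of \cite{Ino25} rests on purity for log finite group schemes, which uses the normality of Kummer covers of the base. In our setting these covers need not be normal. We construct instead a log $1$-motive over the whole base. The enlargement $G_{\log}$ that appears in a log $1$-motive was defined in \cite{KKN08b} when $G$ is an extension of an abelian scheme by a torus. We show that it always exists.

\begin{mainthm}[Theorems \ref{enlargement} and \ref{uniformization}]\label{E}
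For every semi-abelian scheme $G$ over any scheme, with character sheaf $\uX$, there is a unique extension
\[
0\to G\to G_{\log}\to\sHom(\uX,\bG_{m,\log}/\bG_m)\to0
\]
whose geometric fibers are the usual log enlargements. Every log abelian scheme over any fs log scheme is canonically of the form $G_{\log}^{(\oY)}/\oY$, where $G$ is its semi-abelian part and $\oY$ is its sheaf of lattices.
\end{mainthm}

To prove Theorem \ref{E}, we classify $G$-torsors on certain quotient stacks $[V/T]$, where $T$ is a torus. Uniqueness comes from the coherent completeness theorem of Alper, Hall and Rydh. Existence is reduced, by alterations and Zarhin's trick, to the universal log abelian scheme of \cite{KKN21}. Over a normal base, a lift of $b$ to $\oM^{\gp}$ then determines a homomorphism $\uY\to G_{\log}$. The torsion of this complex gives Theorems \ref{A} and \ref{B}, and the quotient $G_{\log}^{(\uY)}/\uY$ gives Theorem \ref{C}.

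Section \ref{sec2} contains preliminaries. Theorem \ref{E} is proved in Section \ref{sec3}. In Section \ref{sec4} we combine it with the degeneration theory of \cite{FC90}, and in Section \ref{sec5} we prove the remaining statements.

\subsection*{Notation and conventions}
\begin{itemize}
\item Charts and characteristic monoids are written additively, and $a\leq a'$ means that $a'-a$ lies in the monoid. The map from a chart to the structure sheaf is denoted by $\alpha$.
\item Sheaves are taken on fs log schemes over the base with the strict \'etale topology, unless the Kummer log flat (kfl) topology is mentioned. ``Locally'' means \'etale locally. Schemes over a log scheme carry the pullback log structure. We put $\bG_{\trop}=\bG_{m,\log}/\bG_m$.
\item A semi-abelian scheme is only required to be a scheme locally on the base. Geometric points are spectra of separably closed fields.
\item A \emph{trait} $\fo$ is a complete discrete valuation ring with algebraically closed residue field. Its fraction field is $L$, and $\varpi$ is a uniformizer. It has the standard log structure unless we specify another.
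\end{itemize}

\section{Preliminaries on log abelian schemes and log $p$-divisible groups}\label{sec2}

\subsection{Semi-abelian schemes}
Let $G$ be a semi-abelian scheme over a scheme $S$. The character groups of the toric parts of its geometric fibers are the stalks of a constructible \'etale sheaf $\uX(G)$. This sheaf is contravariant in $G$, commutes with base change, and near a geometric point $s$ is a quotient of the constant sheaf $\uX(G)_s$ (\cite[I.2.10]{FC90}). If $S$ is noetherian and normal, homomorphisms of semi-abelian schemes extend uniquely from the generic points, and the closure of a generic subtorus is a torus (\cite[I.2.7 and I.2.9]{FC90}).

For an fs log scheme $Z$ over $S$, put
\[
G_{\trop}(Z)=\Hom(\uX(G_Z),\oM_Z^{\gp}).
\]
Suppose that $G$ is \emph{split}, that is, an extension of an abelian scheme by a torus $T$. Then $G_{\log}$ is the pushout of $G$ along $T\to T_{\log}=\sHom(\uX(G),\bG_{m,\log})$. It is an extension of $G_{\trop}$ by $G$, and it is a kfl sheaf by \cite[Theorems 3.1 and 3.2]{Kat21}. The image in $G_{\trop}$ of a section of $G_{\log}$ is called its \emph{class}.

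\subsection{Positive pairings}
Let $P$ be a sharp fs monoid, and let $\phi\colon Y\to X$ be an injection of lattices of finite index $d$. A pairing $\langle\,,\rangle\colon X\times Y\to P^{\gp}$ is \emph{$\phi$-positive} if $\langle\phi y,y'\rangle$ is symmetric and $\langle\phi y,y\rangle\in P\setminus\{0\}$ for $y\neq0$. It is \emph{positive} if it is $\phi$-positive for some $\phi$.

Fix a $\phi$-positive pairing. For a face $F$ of $P$, put $X_F=\{x\mid\langle x,Y\rangle\subset F^{\gp}\}$, and define $Y_F$ similarly. For $x\in X$, put $|x|=\langle\phi y,y\rangle$, where $\phi y=dx$. Choose a finite set $\Xi\subset X$ containing generators of every $X_F$. For $m\geq1$, let
\[
N_m\subset P^{\gp}\oplus X
\]
be the saturation of the monoid generated by $P$ and the elements $(m|\xi|,\pm\xi)$, $\xi\in\Xi$. Cones of this kind go back to \cite{KKN08a}.

\begin{lem}\label{pairing}
\begin{enumerate}
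\item We have $Y_F=\phi^{-1}(X_F)$. Moreover, $x\in X_F$ if and only if $|x|\in F$, if and only if $(a,x)\in N_m$ for some $a\in F$.
\item Let $P\to P'$ be a map of sharp fs monoids and $\psi\colon X\to P'^{\gp}$ a homomorphism. Every $\psi(x)$ lies between two elements of $\langle x,Y\rangle$ if and only if, for some $m$, we have $a+\psi(x)\geq0$ for all $(a,x)\in N_m$.
\item Let $N\subset P^{\gp}\oplus X$ be a submonoid containing $P$. If for every $x$ it contains $(k|x|,x)$ for some $k\geq 0$, then $N_m\subset N$ for large $m$.
\item For each $m$ there is a finite set $\Sigma\subset Y$ with the following property. If $\nu\colon P\to\bN$ is a homomorphism and $y\in Y$ satisfies $\pm\nu\langle\xi,y\rangle\leq m\nu(|\xi|)$ for all $\xi\in\Xi$, then $y\in\Sigma+Y_F$, where $F=\nu^{-1}(0)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $\nu\colon P\to\bN$, the form $q_\nu(y,y')=\nu\langle\phi y,y'\rangle$ is positive semidefinite, so $q_\nu(y,y)=0$ implies $q_\nu(y,Y)=0$. The group $F^{\gp}$ is the common kernel of those $\nu$ that vanish on $F$. This gives the equality and the first equivalence. If $(a,x)\in N_m$ and $a\in F$, then a multiple of $(a,x)$ is a sum of generators with first component in $F$, so $x\in X_F$. The converse follows from the choice of $\Xi$.

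(2) Let $F$ be the face generated by $|x|$. Then $|x|\in\langle x,Y\rangle\subset F^{\gp}$, and each element of $F^{\gp}$ lies between $\pm k|x|$ for some $k$. So the condition on $\psi(x)$ says that $\pm\psi(x)\leq k|x|$ for some $k$. It suffices to impose it on $\Xi$, because $x$ is a combination of elements $\xi\in\Xi$ with $|\xi|\in F$.

(3) For $(a,x)\in N_1$, part (1) shows that $|x|$ is at most a multiple of $a$. Applying this to finitely many generators, we find $k$ such that $(ka,x)\in N$ for all $(a,x)\in N_1$. The monoid $N_1$ is defined by finitely many integral inequalities $\nu_j(a)+\ell_j(x)\geq0$, with $\nu_j\geq0$ on $P$. Choose generators $a_i$ of $P$ and $\epsilon>0$ such that $\epsilon\sum_i\nu_j(a_i)<1$ for all $j$.

Let $(a,x)\in N_m$. Then $(a/m,x)$ satisfies these inequalities. Write $a/m=\sum c_ia_i$ with rational $c_i\geq0$, and put $a'=\sum_{c_i\geq\epsilon}\lceil c_i\rceil a_i$. The integers $\nu_j(a')+\ell_j(x)$ are greater than $-1$, so $(a',x)\in N_1$. If $m\geq k(1+1/\epsilon)$, then $a-ka'\in P$, and hence $(a,x)\in N$.

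(4) Let $(\nu_j,\ell_j)$ be finitely many integral generators of the cone dual to $N_m$. By (1), $\ell_j\phi$ vanishes on the radical of $q_{\nu_j}$. So we can write $q_{\nu_j}=\sum_k\lambda_{jk}^2$ and $\ell_j\phi=\sum_kr_{jk}\lambda_{jk}$, with real linear forms $\lambda_{jk}$ and real numbers $r_{jk}$. The hypothesis gives $(\nu,\nu\langle\cdot,y\rangle)=\sum c_j(\nu_j,\ell_j)$ with $c_j\geq0$. Hence
\[
\sum_{j,k}c_j\,(\lambda_{jk}(y)-r_{jk})\,\lambda_{jk}=0.
\]
The $\lambda_{jk}$ with $c_j>0$ span the dual of $(Y/Y_F)_{\bR}$. By Cramer's rule and the Cauchy--Binet formula, the image of $y$ in $(Y/Y_F)_{\bR}$ is a convex combination of the solutions of the invertible square subsystems of $\{\lambda_{jk}=r_{jk}\}_{c_j>0}$. (This is Jacobi's description of least squares solutions.) There are finitely many faces and finitely many subsystems, so these images are bounded independently of $\nu$.
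\end{proof}

Let $F'\subset F$ be faces, and let $\nu\colon F\to\bR_{\geq0}$ be a homomorphism with $\nu^{-1}(0)=F'$. Then $\nu$ dominates a positive multiple of an integral homomorphism with the same zero set. By (1), $\nu\langle\,,\rangle$ is therefore non-degenerate on $(X_F/X_{F'})_{\bR}\times(Y_F/Y_{F'})_{\bR}$. Thus positive pairings are \emph{admissible} in the sense of \cite[7.1]{KKN08b}.

\subsection{Log abelian schemes}
Given a pairing $X\times Y\to\bG_{\trop}$, a section $\psi$ of $\sHom(X,\bG_{\trop})$ is \emph{bounded} if, at every geometric point, each $\psi(x)$ lies between two elements of $\langle x,Y\rangle$. A superscript $(Y)$ denotes the subsheaf of bounded sections, or of sections with bounded class.

A log $1$-motive over a geometric point is a homomorphism $Y\to G_{\log}$ from a lattice. A \emph{polarization} of it is a morphism to its dual, given by a polarization of the abelian part and a map $\phi$ for which the associated pairing is $\phi$-positive (\cite[Definition 2.8]{KKN08b}).

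\begin{dfn}[{\cite[Definition 4.1]{KKN08b}}]
A \emph{log abelian scheme} over an fs log scheme is a sheaf of abelian groups $A$ with the following properties.
\begin{enumerate}
\item[(L1)] Each geometric fiber is $G_{\log}^{(Y)}/Y$ for a polarizable log $1$-motive $[Y\to G_{\log}]$.
\item[(L2)] Locally there are a semi-abelian scheme $G$, an admissible pairing of lattices $X\times Y\to\bG_{\trop}$, and an exact sequence $0\to G\to A\to Q/\oY\to0$. Here $Q=\sHom(X,\bG_{\trop})^{(Y)}$, and $\oY$ is the image of $Y$ in $Q$.
\item[(L3)] The locus where a section in $A(Z)$ vanishes is represented by an fs log scheme finite over $Z$.
\end{enumerate}
\end{dfn}

Let $\oX$ be the image of $X$ in $\sHom(Y,\bG_{\trop})$. The objects $G$, $\oX$, $\oY$, $Q$ are global, functorial in $A$ and compatible with base change. On a geometric fiber they are those of the log $1$-motive, and homomorphisms of geometric fibers come from morphisms of log $1$-motives (\cite[Theorems 3.4 and 7.6, \S9]{KKN08b}). The group $G$ is the \emph{semi-abelian part} of $A$.

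We use one further result of the theory (\cite[Theorem 1.7]{KKN21}). For $g\geq1$ and $n\geq3$, there is a proper algebraic space $\oA$ over $\bZ[1/n]$ with an fs log structure and a universal log abelian scheme. The locus where its log structure is trivial is the moduli space of principally polarized abelian schemes of dimension $g$ with level $n$ structure.

\subsection{Log finite group schemes}
We use the terminology of \cite{Ino25}, over locally noetherian bases. A kfl sheaf is \emph{classical} if it is represented by a finite locally free commutative group scheme, and is a \emph{weak log finite group scheme} if it is classical kfl locally. It is a \emph{log finite group scheme} if moreover it and its Cartier dual are representable. A \emph{log $p$-divisible group} is a $p$-divisible kfl sheaf that is the union of its $p^k$-torsion subsheaves, all of which are log finite group schemes.

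We need the following results of Kato (\cite[1.4, 2.1, 2.3, 2.6, 2.7, 2.16]{Kat23}).
\begin{enumerate}
\item[(K1)] Log finite group schemes are finite and Kummer over the base, and are stable under extensions.
\item[(K2)] A weak log finite group scheme is log finite if it is so at all closed points, or if it is killed by an invertible integer.
\item[(K3)] Over a strictly local base with chart $P$, a weak log finite group scheme $H$ becomes classical after base change along $P\to\frac1nP$ for some $n$. If $H$ is log finite and killed by a power of the residue characteristic, it is an extension of a constant group by a connected classical group $H^\circ$.
\end{enumerate}

Part (3) of the next proposition is a log version of the theorem of Tate and de Jong. For discrete valuation rings, see \cite{BWZ24}.

\begin{prop}\label{tate}
Let $S$ be the spectrum of a strictly henselian noetherian normal domain $R$ with fraction field $K$. Let $\cM$ be an fs log structure such that $\cM(S)\to R$ is injective with root-closed image.
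\begin{enumerate}
\item Let $H,H'$ be log finite group schemes and $H_0\subset H$ a subgroup with constant quotient. Homomorphisms $H_0\to H'$ and $H_K\to H'_K$ that agree on $H_{0,K}$ come from a unique homomorphism $H\to H'$.
\item The functor $H\mapsto H_K$ is faithful on log finite group schemes.
\item It is fully faithful on log $p$-divisible groups.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that $W(S)=W(K)$ for every finite Kummer log scheme $W$ over $S$. By normality, a $K$-point extends uniquely to a section $\sigma$ of the underlying schemes. Every germ of $\cM_W$ at the image of the closed point has a power that comes from $\cM(S)$ up to a unit. So its image in $R$ lies in $\cM(S)$, and $\sigma$ is a log morphism in a unique way.

(1) The pushout $E$ of $H$ along $H_0\to H'$ is an extension of $H/H_0$ by $H'$, so it is log finite by (K1). Extensions of the given map to $H$ correspond to splittings $H/H_0\to E$. Now use $E(S)=E(K)$.

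(2), (3) If $H$ and $H'$ are killed by an invertible integer, then $\sHom(H,H')$ is log finite by (K2), and the first paragraph applies to it. So we may assume that the groups are $p$-primary, where $p$ is the residue characteristic. Then (2) follows from (1) and the flatness of $H^\circ$.

For (3), let $f\colon H_K\to H'_K$. The generic fiber functor is fully faithful on classical $p$-divisible groups over $R$ (\cite[Theorem 4]{Tat67} and \cite[Corollary 1.2]{dJ98}, applied in codimension one). Hence $H_K^\circ\to(H'/H'^\circ)_K$ extends to $R$, and so it vanishes. Therefore $f$ induces $H_K^\circ\to H_K'^\circ$, which also extends. Now apply (1) at each level.
\end{proof}

\section{Log enlargements of semi-abelian schemes}\label{sec3}

\subsection{Torsors on cones}
Let $X$ be a lattice and $T=\sHom(X,\bG_m)$. A \emph{cone} over a scheme $S$ is a scheme $V=\Spec_S\cB$, where $\cB=\bigoplus_{x\in X}\cB_x$ is a finitely presented graded $\cO_S$-algebra with $\cB_0=\cO_S$. The torus $T$ acts on $V$, and every invariant morphism from $V$ to a scheme factors uniquely through $S$ (\cite[Theorem 4.16]{Alp13}).

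Let $t$ be a geometric point of $S$, and let $J_t\subset X$ be the group of degrees of homogeneous units on the fiber $V_t$. The homogeneous non-units generate the largest proper homogeneous ideal. It defines the unique closed orbit $O_t\subset V_t$, whose stabilizer is $T_t=\sHom(X/J_t,\bG_m)$. The condition $x\in J_t$ says that the ideal $\cB_x\cB_{-x}$ is the unit ideal at $t$, so it is open. Locally only finitely many groups $J_t$ occur, since each is generated by the degrees of some members of a fixed finite set of homogeneous generators. Thus the groups $X/J_t$ are the stalks of a constructible quotient $\uX(V)$ of $X$.

\begin{dfn}
A \emph{pointed cone} is a cone $V$ with a section $e\colon S\to V$ such that, for all $t$, we have $e(t)\in O_t$ and $T_t$ is a torus.
\end{dfn}

A $T$-stable closed subscheme $W\subset V$ is a cone over a closed subscheme of $S$, and its non-empty fibers contain the closed orbits. If $V$ is pointed and $W$ is reduced, then $W$ is pointed by $e$.

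Let $G$ be a semi-abelian scheme over $S$. By a \emph{torsor on $V$} we mean a $G$-torsor on the stack $[V/T]$. Its restriction to $[O_t/T]=BT_t$ is the pushout of the universal $T_t$-torsor along a unique homomorphism $w_t\colon T_t\to G_t$, the \emph{weight at $t$}. If $V$ is pointed, a \emph{rigidification} is a trivialization along $e$.

\begin{lem}\label{lifting}
Let $V$ be a cone over an excellent strictly henselian local ring with closed point $s$. Let $\cY\to[V/T]$ be a smooth morphism of finite type with affine diagonal. Then every section over $[O_s/T]$ extends to $[V/T]$. In particular, a torsor with trivial weight at $s$ is trivial.
\end{lem}

\begin{proof}
Quasi-coherent sheaves on $[V/T]$ have no higher cohomology. By smoothness, the section lifts successively to all infinitesimal neighborhoods of $[O_s/T]$. After completing the base, $[V/T]$ is coherently complete along $[O_s/T]$ (\cite[Theorem 1.6]{AHR}). By Tannaka duality, morphisms from it to a noetherian stack with affine diagonal are the same as compatible morphisms from these neighborhoods (\cite[Theorems 1.1 and 8.4]{HR19}). This gives a section over the completion, and Artin approximation concludes.
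\end{proof}

\begin{prop}\label{rigid}
Let $V$ be a pointed cone over $S$. The weights of a torsor $\cE$ on $V$ are dual to the stalks of a homomorphism
\[
\omega(\cE)\colon\uX(G)\to\uX(V),
\]
which we call the weight of $\cE$. Two rigidified torsors of the same weight are uniquely isomorphic.
\end{prop}

\begin{proof}
Let $\omega_t$ be dual to $w_t$, and let $\chi$ be a local section of $\uX(G)$. For each of the finitely many groups $J$ among the $J_t$, give the closed set $S_J=\{t\mid J_t\subset J\}$ its reduced structure. Over $S_J$, the torus $\sHom(X/J,\bG_m)$ fixes $e$, so it acts on $e^*\cE$ through a homomorphism to $G$. Hence $\omega_t(\chi)\bmod J$ is locally constant on $S_J$. It follows that if $x\in X$ lifts $\omega_s(\chi)$, then $x$ lifts $\omega_t(\chi)$ for all $t$ near $s$. This proves the first assertion.

The weight is additive, so it remains to treat a rigidified torsor of weight zero. Locally, the cone and the torsor are defined over a finitely generated ring. By Lemma \ref{lifting}, the torsor is trivial locally on $S$. Invariant maps $V\to G$ come from $S$, so there is exactly one local section compatible with the rigidification. These sections glue.
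\end{proof}

The weight is compatible with base change, with homomorphisms $G\to G'$, and with equivariant morphisms of cones that preserve $e$.

\subsection{Polytopes}
Let $Z$ be an fs log scheme with a chart $P$ such that $P^{\gp}$ is torsion free. Let $N\subset P^{\gp}\oplus X$ be an fs submonoid that generates this group, is stable under $(a,x)\mapsto(a,-x)$, and satisfies $N\cap P^{\gp}=P$. The first projection then maps $N$ into $P$. Put
\begin{align*}
\Delta_N&=\{\psi\in\sHom(X,\bG_{\trop})\mid a+\psi(x)\geq0\text{ for all }(a,x)\in N\},\\
V_N&=\Spec_Z(\cO_Z\otimes_{\bZ[P]}\bZ[N]).
\end{align*}
We call the sheaf $\Delta_N$ a \emph{polytope} over $Z$. Polytopes are stable under products and, locally, under base change.

With the log structure given by $N$, the scheme $V_N$ represents the preimage of $\Delta_N$ in $T_{\log}$. So $V_N\to\Delta_N$ is a $T$-torsor of sheaves. Since coverings are strict, $G$-torsors on $\Delta_N$ are the same as torsors on the cone $V_N$. Likewise, a morphism $\Delta_N\to G$ that preserves $0$ is zero.

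The rule $(a,x)\mapsto\alpha(a)$ defines a section $e$ of $V_N$, lying over $0\in\Delta_N$. Let $F_t\subset P$ be the face of elements invertible at $t$. By symmetry of $N$, the monomial $(a,x)$ is a unit on $V_{N,t}$ if $a\in F_t$. Otherwise it vanishes at $e(t)$. Therefore
\[
J_t=\{x\mid(a,x)\in N\text{ for some }a\in F_t\}.
\]
This subgroup is saturated, and $V_N$ is a pointed cone.

A surjection $X\to\uX(G_Z)$ embeds $G_{\trop}$ in $\sHom(X,\bG_{\trop})$. A \emph{polytope in $G_{\trop}$} is a polytope contained in $G_{\trop}$ for some such embedding. A subgroup $Q\subset G_{\trop}$ is \emph{convex} if, over any $Z$, every finite collection of sections of $Q$ and of polytopes in $Q$ lies locally in one polytope in $Q$.

\begin{lem}\label{polytope}
\begin{enumerate}
\item We have $\Delta_N\subset G_{\trop}$ if and only if $X\to\uX(V_N)$ factors through a map $\omega_N\colon\uX(G_Z)\to\uX(V_N)$. In this case, for every geometric point $t$, the restriction of the torsor $G_{t,\log}\to G_{t,\trop}$ to $\Delta_N$ has weight $\omega_{N,t}$.
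\item The group $G_{\trop}$ is convex.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Every section of $\Delta_N$ kills $J_t$ at points above $t$. The universal section over $V_N$ has kernel exactly $J_t$ at $e(t)$. This gives the equivalence. Choose a retraction of $T$ onto the toric part of $G_t$. The restriction of $G_{t,\log}$ is the pushout of $V_{N,t}\to\Delta_{N,t}$ along this retraction, so its weight is the inclusion of $T_t$.

(2) Locally, a section lifts to $\psi\colon X\to P^{\gp}$, and it lies in $\Delta_N$ for $N=\{(a,x)\mid a\pm\psi(x)\in P\}$. By (1), this polytope is in $G_{\trop}$. Locally, two polytopes in $G_{\trop}$ can be written as $\Delta_N$ and $\Delta_{N'}$ with the same $P$ and $X$. They lie in $\Delta_{N\cap N'}$. Its group $J_t$ is the intersection of those for $N$ and $N'$, so (1) applies again.
\end{proof}

\begin{lem}\label{lavweight}
Let $A$ be a log abelian scheme with semi-abelian part $G$, and put $\widetilde A=A\times_{Q/\oY}Q$. Near a geometric point $s$, let $N_m$ be the monoids attached to the positive pairing $\oX_s\times\oY_s\to P^{\gp}$, where $P=\oM_s$. Then $Q=\bigcup_m\Delta_{N_m}$ and $\uX(V_{N_m})=\oX$. The weight of $\widetilde A|_{\Delta_{N_m}}$ is an isomorphism $\uX(G)\to\oX$, and it identifies $Q$ with a convex subgroup of $G_{\trop}$.
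\end{lem}

\begin{proof}
The two equalities are Lemma \ref{pairing}(2) and (1). By (L1), $\widetilde A_t$ is the bounded part of $G_{t,\log}$. By Lemma \ref{polytope}(1), the weight is therefore the natural identification on every stalk. Finally, the $\Delta_{N_m}$ increase with $m$. A polytope $\Delta_N\subset Q$ over an affine base lies in one of them, because $V_N$ is quasi-compact.
\end{proof}

\subsection{Existence of torsors}

\begin{thm}\label{existence}
Let $V$ be a pointed cone and $G$ a semi-abelian scheme over a scheme $S$. Every homomorphism $\omega\colon\uX(G)\to\uX(V)$ is the weight of a rigidified torsor on $V$.
\end{thm}

\begin{proof}
A torsor $\cE$ can be rigidified by subtracting the pullback of $e^*\cE$. By Proposition \ref{rigid}, the problem is local on $S$. Two maps $\uX(G)\to\uX(V)$ that agree at $s$ agree near $s$. So it suffices to find, near each geometric point $s$, a torsor whose weight at $s$ is the map $w_s$ dual to $\omega_s$.

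The theorem holds over an artinian strictly local base. Indeed, $w_s$ extends to $T$, lifts to a homomorphism $T\to G$, and we can push out the $T$-torsor $V\to[V/T]$.

\smallskip
\emph{Step 1. Suppose that $S$ is normal, integral and excellent, with generic point $\eta$, and that $\cB$ is torsion free over $\cO_S$. Suppose also that $G$ is the pullback of the universal semi-abelian part along a morphism $S\to\oA$, and that the log structure of $\oA$ is trivial at the image of $\eta$.}

We work on an affine neighborhood of $s$. Lemma \ref{lavweight} gives a chart $P$, a lattice $X_0=\uX(G)_s$ with a positive pairing, and torsors on the cones $V_{N_m}$ whose weights identify $\uX(G)$ with $\uX(V_{N_m})$. Lift $\omega$ to $\widetilde\omega\colon X_0\to X$.

Let $x\in X_0$. On the dense open set where $\alpha(|x|)$ is invertible, $x$ vanishes in $\uX(G)$, so $\widetilde\omega(x)\in J_t$. Over this set, $\cB$ has a unique unit $z^x$ of degree $\widetilde\omega(x)$ with $e^*z^x=1$. The rule $(a,x)\mapsto\alpha(a)z^x$ is a homomorphism $P^{\gp}\oplus X_0\to\cB_\eta^\times$. The preimage of $\cB\subset\cB_\eta$ satisfies the hypothesis of Lemma \ref{pairing}(3), so it contains some $N_m$. We obtain an equivariant morphism $V\to V_{N_m}$ that preserves $e$. The pullback of the torsor on $V_{N_m}$ has weight $\omega$.

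\smallskip
\emph{Step 2. Let $S$ and $V$ be as in Step 1. Suppose that the abelian quotient of $G_\eta$ is zero or is a direct factor of $G'_\eta$, where $G'$ is as in Step 1.}

The idempotent defining this factor extends over $S$ and defines a direct factor $\overline G$ of $G'$. By Step 1, the theorem holds for $\overline G$. Let $D\subset G$ be the torus extending the toric part of $G_\eta$. The quotient map extends to $G\to\overline G$, and $G/D\to\overline G$ is an isomorphism. This can be checked on fibers, hence over traits dominating the local rings of $S$, where both sides are the identity component of the N\'eron model.

Take the $\overline G$-torsor whose weight is the restriction of $\omega$. Its liftings to a $G$-torsor form a $D$-gerbe $\cY\to[V/T]$. The map $w_s$ gives a section of $\cY$ over $[O_s/T]$. By Lemma \ref{lifting}, this section extends after replacing $S$ by a neighborhood of $s$.

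\smallskip
\emph{Step 3. Reductions in the general case.}

The data are finitely presented and the conditions on them are constructible. So we may assume that $S$ is of finite type over $\bZ$. By Artin approximation, we may then replace $S$ by the spectrum of its completed strict local ring at $s$.

We prove by noetherian induction that every non-empty $T$-stable closed subscheme $W\subset V$ carries a torsor of weight $w_s$ at $s$. If $W$ is not reduced, take a non-zero homogeneous ideal $I$ of square zero. The obstruction to lifting a torsor from the subscheme defined by $I$ lies in $H^2([W/T],I\otimes\mathrm{Lie}\,G)=0$. So we may assume that $W$ is reduced.

Let $W_i$ be an irreducible component of $W$, with image $S_i\subset S$. Let $B$ be the abelian quotient of the generic fiber of $G_{S_i}$. Fix $n\geq3$ invertible on $S$. Over a finite extension of the function field, $(B\times B^\vee)^4$ has a level $n$ structure and, by Zarhin's trick \cite{Zar85}, a principal polarization. By the properness of $\oA$ and Chow's lemma, there is a normal alteration $S_i'\to S_i$ over which $G$ is as in Step 2. Let $W_i'$ be a reduced irreducible component of $W_i\times_{S_i}S_i'$ that dominates $W_i$. Put
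\[
S'=\coprod S_i',\qquad W'=\coprod W_i',\qquad W''=W'\times_WW'.
\]
The morphism $W'\to W$ is proper and surjective, and $W'$ and $W''$ are pointed cones over $S'$ and $S'\times_SS'$. Step 2 gives a rigidified torsor $\cE'$ of weight $\omega$ on $W'$. By Proposition \ref{rigid}, its two pullbacks to $W''$ are canonically isomorphic. For $Z\to W$, call a section of $\cE'$ over $W'\times_WZ$ \emph{horizontal} if its two pullbacks to $W''\times_WZ$ agree.

\smallskip
\emph{Step 4. Horizontal sections exist locally on $W$.}

Let $Z$ be the spectrum of a completed strict local ring of $W$, and let $Z_k$ be the infinitesimal neighborhoods of its closed point. By the artinian case, the pointed cone $W\times_SZ_k$ over $Z_k$ carries a rigidified torsor $\cE_k$ of weight $\omega$. By Proposition \ref{rigid}, the $\cE_k$ are compatible as $k$ varies, and they pull back to $\cE'$ compatibly with the isomorphism over $W''$.

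By smoothness, we can choose compatible sections of $\cE_k$ over the tautological points $Z_k\to W\times_SZ_k$. They give compatible horizontal sections over $W'\times_WZ_k$. The schemes $W'$ and $W''$ are proper over $W$, and $\cE'$ is separated and of finite type. So Grothendieck's existence theorem for morphisms gives a horizontal section over $W'\times_WZ$. Artin approximation gives one over an \'etale neighborhood.

\smallskip
\emph{Step 5. Descent to $W$.}

Let $W^+$ be the relative spectrum over $W$ of the equalizer of the direct images of $\cO_{W'}\rightrightarrows\cO_{W''}$. It is finite over $W$, and its formation commutes with flat base change. A morphism $W'\to G$ with equal pullbacks to $W''$ is constant on fibers. Locally on $W$ it therefore lands in an affine open set, so it factors uniquely through $W^+$. By Step 4, the horizontal sections thus define a $G$-torsor $\cE^+$ on $W^+$ that pulls back to $\cE'$. The construction commutes with smooth base change on $W$, so $\cE^+$ is $T$-equivariant.

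Since $W$ is reduced, $\cO_W\subset\cO_{W^+}$. By generic flatness and flat descent, equality holds on a dense open set. So the conductor defines a proper $T$-stable closed subscheme $C\subset W$. If $C$ is empty, we are done. Otherwise, induction gives a torsor $\cE_C$ on $C$ of weight $w_s$.

The scheme $C^+=C\times_WW^+$ is a finite disjoint union of cones over complete strictly local rings. Their closed orbits lie over $O_s$ and have stabilizer $T_s$, and both $\cE^+$ and $\cE_C$ have weight $w_s$ there. By Lemma \ref{lifting}, these torsors become isomorphic on $C^+$. Now $W$ is the pushout of $W^+\leftarrow C^+\to C$, also after flat base change (\cite{Fer03}). Since $G$ is smooth, $G(W^+)\to G(C^+)$ is surjective locally on $W$. Hence the two equivariant torsors glue to the required torsor on $W$.
\end{proof}

\subsection{The log enlargement}

\begin{lem}\label{convex}
Let $Q\subset G_{\trop}$ be a convex subgroup and $G'$ a semi-abelian scheme. Then $\Hom(Q,G')=0$. An extension of $Q$ by $G'$ that splits over every geometric point has a unique splitting.
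\end{lem}

\begin{proof}
A homomorphism $Q\to G'$ vanishes on every polytope, so it is zero. On a polytope in $Q$, the extension is a rigidified torsor of weight zero. It has a unique section preserving $0$ by Proposition \ref{rigid}. These sections are compatible with inclusions and base change, so by convexity they define a section over $Q$. Its failure to be additive is, on each $\Delta\times\Delta$, a map to $G'$ that preserves $0$. This map is zero.
\end{proof}

\begin{thm}\label{enlargement}
Let $G$ be a semi-abelian scheme over a scheme $S$. On fs log schemes over $S$, there is an extension
\[
0\to G\to G_{\log}\to G_{\trop}\to0
\]
whose restriction to each geometric point $t$ of $S$ is $G_{t,\log}$. It is unique up to unique isomorphism, functorial in $G$, and compatible with base change.
\end{thm}

\begin{proof}
Let $\Delta=\Delta_N$ be a polytope in $G_{\trop}$ over $Z$. Theorem \ref{existence} gives a rigidified torsor $\cE_\Delta$ of weight $\omega_N$. By Lemma \ref{polytope}(1) and Proposition \ref{rigid}, it is the unique rigidified torsor on $\Delta$ whose geometric fibers are the restrictions of the $G_{t,\log}$. So it does not depend on the presentation of $\Delta$, and it is compatible with inclusions and base change. By Lemma \ref{polytope}(2), the $\cE_\Delta$ glue to a $G$-torsor $G_{\log}\to G_{\trop}$, rigidified at $0$, with the prescribed fibers.

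On $\Delta\times\Delta$, compare its pullback under addition with the sum of its pullbacks under the two projections. They are isomorphic over geometric points, hence uniquely isomorphic as rigidified torsors. This defines an addition on $G_{\log}$. The associativity, commutativity and unit axioms follow from uniqueness on powers of $\Delta$. So $G_{\log}$ is an extension of groups. The remaining assertions follow from Lemma \ref{convex}.
\end{proof}

For $\psi\in G_{\trop}(Z)$, let $E_\psi$ be the fiber of $G_{\log}$ over $\psi$. It is a $G$-torsor over the scheme underlying $Z$.

\begin{thm}\label{uniformization}
Let $A$ be a log abelian scheme over an fs log scheme, with semi-abelian part $G$. There is a canonical embedding $\oY\to G_{\log}$ such that $A=G_{\log}^{(\oY)}/\oY$. For a second log abelian scheme $A'$,
\[
\Hom(A,A')=\{f\colon G\to G'\mid f_{\log}(\oY)\subset\oY'\}.
\]
\end{thm}

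\begin{proof}
By Lemmas \ref{lavweight} and \ref{convex}, the extensions $\widetilde A$ and $G_{\log}|_Q$ are uniquely isomorphic. The kernel of $\widetilde A\to A$ is $\oY$, which proves the first assertion.

If $f_{\trop}(\oY)\subset\oY'$, then $f_{\trop}$ preserves boundedness. So every $f$ in the right-hand side induces a map $A\to A'$. Conversely, let $h\colon A\to A'$ restrict to $f\colon G\to G'$. On geometric fibers, $h$ is induced by $f_{\log}$. In particular $f_{\trop}(\oY)\subset\oY'$, so $h$ and $f_{\log}$ both give maps $\widetilde A\to A'$. Their difference kills $G$. It vanishes on geometric fibers, so its image in $Q'/\oY'$ is zero. It is therefore a homomorphism $Q\to G'$, which is zero by Lemma \ref{convex}.
\end{proof}

\section{Degeneration theory over normal bases}\label{sec4}

In this section, $S$ is locally noetherian and normal, $\cM$ is an fs log structure trivial at the generic points, and $G$ is a semi-abelian scheme with abelian generic fibers. There is a natural map $\dv\colon\oM^{\gp}\to\sDiv_S$.

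\subsection{Periods}
The dual of the generic fiber extends to a semi-abelian scheme $G^\vee$ (\cite[IV.7.1]{MB85}). Put $\uX=\uX(G)$ and $\uY=\uX(G^\vee)$. A polarization of the generic fiber induces $\phi\colon\uY\to\uX$, which is injective with finite cokernel on each stalk. We recall the following facts from \cite[Chapters II and III, in particular III.8.1 and III.10.1]{FC90}; see also \cite{BL91} and \cite[Chapter 4 and \S6.3.1]{Lan13}.

\begin{enumerate}
\item[(D1)] Let $S=\Spec R$, with $R$ complete and strictly local with fraction field $K$, and let $X,Y$ be the stalks at the closed point. There are a split semi-abelian scheme $\widetilde G$, with torus $T$ and the same formal completion as $G$, and a period map
\[
\iota\colon Y\to\widetilde G(R)+T(K)\subset\widetilde G(K).
\]
Modulo $\widetilde G(R)$, it gives a pairing $b\colon X\times Y\to K^\times/R^\times$. A polarization of $G_K$ induces a polarization of the $1$-motive $[Y\to\widetilde G_K]$, whose abelian part extends over $R$. The form $b(\phi y,y')$ is symmetric, and $b(\phi y,y)$ is a non-zero effective divisor for $y\neq0$.
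\item[(D2)] Over a trait, the identification of formal completions extends to a rigid analytic homomorphism $\widetilde G_L^{\mathrm{an}}\to G_L^{\mathrm{an}}$ with kernel $\iota(Y)$.
\item[(D3)] For excellent $S$, the pairings of (D1) come from a pairing $b\colon\uX\times\uY\to\sDiv_S$. Both $\iota$ and $b$ are compatible with base changes that send generic points into the abelian locus.
\end{enumerate}

A normal domain is a filtered union of finitely generated normal subrings, and $G$ descends to one of them. So (D3) defines $b$ for any $S$ by pullback. By positivity, $b$ is non-degenerate on each stalk.

Let $R$ be a complete strictly local ring with an fs log structure, and let $G$ and $\widetilde G$ be pulled back by a local homomorphism from the situation of (D1). For $\psi\in G_{\trop}(R)$, the torsors $E_\psi$ for $G$ and for $\widetilde G$ agree modulo every power of the maximal ideal, by Theorem \ref{enlargement}. Hence
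\begin{equation}\label{formal}
G_{\log}(R)\cong\{\widetilde g\in\widetilde G_{\log}(R)\mid\text{the class of }\widetilde g\text{ lies in }G_{\trop}(R)\},
\end{equation}
compatibly with local homomorphisms. We write $g\mapsto\widetilde g$ for this isomorphism.

\begin{lem}\label{trait}
Let $G$ be any semi-abelian scheme over a trait $\fo$, and put $\Lambda=\Ker(G_{\log}(\fo)\to G(L))$.
\begin{enumerate}
\item If $G_L$ is abelian, then \eqref{formal} identifies $\Lambda$ with $\iota(Y)\subset\widetilde G(L)=\widetilde G_{\log}(\fo)$.
\item In general, $\Lambda$ is free, and its rank is at most the difference of the toric ranks of the two fibers of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{formal} we have a homomorphism $\pi\colon\widetilde G(L)=G_{\log}(\fo)\to G(L)$. We show that it is the map of (D2). The two maps agree on $\widetilde G(\fo)$, so it suffices to compare them at $\gamma(\varpi)$ for each cocharacter $\gamma$ of $T$.

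Give $R=\fo[[v,w]]/(vw-\varpi^4)$ the log structure generated by $v,w,\varpi$, and put $z=v/\varpi^2$. The log structure is trivial where $\varpi\neq0$, so the class of $\gamma(z)\in T_{\log}(R)$ lies in $G_{\trop}(R)$. By \eqref{formal} we obtain a point of $G(R[1/\varpi])$. It defines an analytic map from the annulus $|\varpi|^2<|z|<|\varpi|^{-2}$ to $G_L^{\mathrm{an}}$, equal to $\pi\circ\gamma$ on $L$-points. This map agrees on $\fo^\times$ with the one given by (D2). By the identity theorem they agree everywhere, in particular at $z=\varpi$.

(2) Let $D\subset G$ be the torus extending the toric part of $G_L$. The kernel of $G_{\log}(\fo)\to(G/D)_{\log}(\fo)$ is $D_{\log}(\fo)=D(L)$, which injects into $G(L)$. So $\Lambda$ injects into the corresponding group for $G/D$, and (1) applies.
\end{proof}

\begin{prop}\label{period}
Let $\psi\in G_{\trop}(S)$. There is a section $g\in G_{\log}(S)$ of class $\psi$ that vanishes at the generic points if and only if $\dv\circ\psi=b(\cdot,y)$ for some $y\in\uY(S)$. Both $g$ and $y$ are unique. In the situation of (D1), they satisfy $\widetilde g_K=\iota(y)$.
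\end{prop}

\begin{proof}
Uniqueness holds because $E_\psi$ is separated and $b$ is non-degenerate. So both conditions are local. They are compatible with filtered unions of rings, so we may assume that $S$ is of finite type over $\bZ$. Both can then be checked on the completed strict local rings. For the first condition, this holds because a rational function that is regular on the completion is regular. Thus we are in the situation of (D1).

Choose an injective local homomorphism from $R$ to a trait. For $g\in E_\psi(R)$, Lemma \ref{trait}(1) gives
\[
g_K=0\iff g_L=0\iff\widetilde g_K\in\iota(Y).
\]
As $g$ varies, $\widetilde g_K$ runs through the coset of $\widetilde G(R)$ that corresponds to $\dv\circ\psi\in\Hom(X,K^\times/R^\times)$. This coset contains $\iota(y)$ exactly when $\dv\circ\psi=b(\cdot,y)$.
\end{proof}

\begin{dfn}
A \emph{period lift} for $G$ is a pairing $\beta\colon\uX\times\uY\to\oM^{\gp}$ with $\dv\circ\beta=b$. Given $\beta$, let $u(y)$ be the section of $G_{\log}$ of class $\beta(\cdot,y)$ that vanishes generically. By uniqueness, $u$ is a homomorphism. We put
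\[
\cQ_\beta=[\uY\xrightarrow{u}G_{\log}].
\]
\end{dfn}

The geometric fibers of $\cQ_\beta$ are log $1$-motives. We call $\beta$ positive, or $\phi$-positive, if all its stalks are.

\begin{lem}\label{polarizable}
If $\phi$ comes from a polarization of the generic fiber and $\beta$ is $\phi$-positive, then the geometric fibers of $\cQ_\beta$ are polarizable.
\end{lem}

\begin{proof}
As above, we reduce to the closed fiber in the situation of (D1). It is the closed fiber of $\widetilde u\colon Y\to\widetilde G_{\log}$, whose generic fiber is $\iota$. The map $\widetilde u$ corresponds to a trivialization of the pullback of the Poincar\'e $\bG_{m,\log}$-biextension (see \cite[\S3.2]{Ino25}). The polarization of (D1) is a morphism of log $1$-motives if the restriction of this trivialization along $\phi$ is symmetric. The failure of symmetry is measured by sections of $\cM^{\gp}$. These are units because $\beta(\phi y,y')$ is symmetric, and they equal $1$ because they do so over $K$.
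\end{proof}

\subsection{Torsion points}
As for ordinary log $1$-motives (\cite{WZ24}), let $\cQ_\beta[n]$ be the kfl sheaf associated with
\[
H=\{(y,g)\in\uY\times G_{\log}\mid u(y)=ng\}\,/\,\{(ny,u(y))\mid y\in\uY\}.
\]

\begin{prop}\label{torsion}
For every period lift $\beta$, the sheaf $\cQ_\beta[n]$ is a log finite group scheme, and there is a kfl exact sequence
\[
0\to G[n]\to\cQ_\beta[n]\to\uY/n\uY\to0
\]
in which $G[n]$ is a strict open subgroup. For every prime $p$, $\cQ_\beta[p^\infty]=\varinjlim\cQ_\beta[p^k]$ is a log $p$-divisible group.
\end{prop}

\begin{proof}
Work locally, with a sharp chart $P$, surjections $X\to\uX$ and $Y\to\uY$, and a lift $X\times Y\to P^{\gp}$ of $\beta$. The sheaf $\uY/n\uY$ is represented by an \'etale scheme, covered by the open sections $y\in Y/nY$. So $\cQ_\beta[n]$ maps to it, and the kernel $G[n]$ is strict open.

Let $S_1\to S$ be the kfl covering given by $P\to\frac1nP$. Over $S_1$, the equation $u(y)=ng$ forces $g$ to have class $\psi=\frac1n\beta(\cdot,y)$. The fiber of $H$ over $y$ is therefore the preimage of $u(y)$ under $n\colon E_\psi\to E_{n\psi}$. This is a $G[n]$-torsor, which proves exactness. It also shows that $H_{S_1}$ is a strict, flat, quasi-finite group scheme of finite type. If $G$ has dimension $\delta$ and a fiber has toric rank $r$, the corresponding fiber of $H_{S_1}$ has order $n^{2\delta-r}\cdot n^r=n^{2\delta}$.

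We claim that the zero section of $H_{S_1}$ is closed. The map $S_1\to S$ is open (\cite[Proposition 2.5]{Kat21}), so generic points of $S_1$ lie over generic points of $S$. It is thus enough to consider a trait whose generic point lies over a generic point of $S$, and a section $(y,g)\in H(\fo)$ with $g_L=0$. By Proposition \ref{period} over $\fo$, we have $g=u(y')$ for some $y'$. Then $y=ny'$, so the section is zero.

Thus $H_{S_1}$ is separated. Over a henselian local base, its finite part already has the order of every fiber, so $H_{S_1}$ is finite. Hence $\cQ_\beta[n]$ is a weak log finite group scheme. Over each point of $S$ it is an extension of two classical groups, so it is log finite by (K1) and (K2).

Finally, the maps $(y,g)\mapsto(ny,g)$ and $(y,g)\mapsto(y,mg)$ give sequences
\[
0\to\cQ_\beta[m]\to\cQ_\beta[mn]\to\cQ_\beta[n]\to0.
\]
They are exact because the corresponding sequences for $G$ and $\uY$ are. The last assertion follows.
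\end{proof}

\subsection{The quotient by the periods}

\begin{prop}\label{quotient}
Let $\beta$ be a period lift such that the geometric fibers of $\cQ_\beta$ are polarizable. Then $A_\beta=G_{\log}^{(\uY)}/u(\uY)$ is a log abelian scheme with semi-abelian part $G$.
\end{prop}

\begin{proof}
The pairing $\beta$ is positive. So it is admissible, and $\uY\to G_{\trop}$ is injective over every log scheme over $S$. Near a geometric point $s$, put $X=\uX_s$, $Y=\uY_s$ and $P=\oM_s$. A bounded section of $\sHom(X,\bG_{\trop})$ factors through $\uX$. Thus (L1) and (L2) hold. We prove (L3).

A section of $A_\beta$ over $Z$ lifts locally to $g\in G_{\log}(Z)$ with class $\psi$ in some $\Delta_{N_m}$. Locally, $g$ is pulled back from the total space of a $G$-torsor over $V_{N_m}$. So we may assume that $Z$ is of finite type over $S$, that both are affine, and that $Z$ has a chart to which $\psi$ and $\beta$ lift.

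For $y\in Y$, let $Z_y\subset Z$ be the locus where $g=u(y)$. It is represented by an fs log scheme, affine and of finite type over $Z$. Indeed, we first impose $\psi=\beta(\cdot,y)$ by adjoining the values of the difference to the chart and saturating. We then take the zero scheme of the section $g-u(y)$ of $G$. The intersection $Z_y\cap Z_{y'}$ is the strict open part of $Z_y$ where $y=y'$ in $\uY$. Hence the vanishing locus $Z^0=\bigcup_yZ_y$ is an fs log scheme.

Let $z$ be a geometric point of $Z_y$, lying over a point $t$ of $S$. Choose $\oM_z\to\bN$ with trivial kernel, and apply Lemma \ref{pairing}(4) to its restriction to $P$. We find that $y$ agrees in $\uY_t$ with an element of $\Sigma$. So finitely many $Z_y$ cover $Z^0$. Over a geometric point of $Z$, any two $Z_y$ are equal or disjoint. Thus $Z^0\to Z$ is of finite type with affine fibers, and it suffices to show that it is proper.

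We use the valuative criterion. Take a morphism of schemes $\Spec\fo\to Z$ and a lift $\Spec L\to Z_y$. Replacing $g$ by $g-u(y)$, we may assume that $y=0$. Write the log structure induced on $L$ by $Z_y$ as $L^\times\oplus P_1$, with $P_1$ sharp. Consider the fs monoids $P'$ with
\[
\bN\oplus P_1\subset P'\subset\bZ\oplus P_1,\qquad P'\cap\bZ=\bN.
\]
Each defines a log structure on $\fo$, by sending $(i,0)$ to $\varpi^i$ and all other elements to $0$. The filtered union of these log structures consists of all elements of $L^\times\oplus P_1$ whose image in $L$ lies in $\fo$. So, for any fs log scheme, an extension to $\fo$ of the morphism of schemes underlying a log $L$-point becomes a log morphism for large $P'$, in a unique way. Since $Z^0\to Z$ is a monomorphism of log schemes, this proves the uniqueness part of the criterion.

For existence, choose $P'$ so that $\fo'=(\fo,P')$ maps to $Z$. Then $g$ lies in the kernel $\Lambda'$ of the restriction map from $G_{\log}(\fo')$ to the generic point. The class of any element of $\Lambda'$ has values in $\bZ\subset P'^{\gp}$, so the element comes from the standard log structure. Hence $\Lambda'$ is the group $\Lambda$ of Lemma \ref{trait}.

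Let $Y'$ be the kernel of $\uY(\fo)\to\uY(L)$. Then $u(Y')\subset\Lambda$, and the rank of $Y'$ is the difference of the two toric ranks. By Lemma \ref{trait}(2), we have $ng=u(y')$ for some $n\geq1$ and $y'\in Y'$. The section $(y',g)$ of $\cQ_\beta[n]$ vanishes over $L$. By Proposition \ref{torsion}, the zero section of $\cQ_\beta[n]$ is a strict closed immersion, so $(y',g)$ vanishes over $\fo'$. Thus $y'=ny''$, with $y''\in Y'$. As $\Lambda$ is torsion free, $g=u(y'')$. So $\fo'$ maps to $Z^0$, as required.
\end{proof}

\section{The proof of the main theorems}\label{sec5}

\begin{thm}\label{classification}
Let $(S,\cM)$ be an fs log scheme with $S$ locally noetherian and normal and $\cM$ trivial at the generic points. Consider pairs $(G,\beta)$, where $G$ is a generically abelian semi-abelian scheme and $\beta$ is a period lift such that the geometric fibers of $\cQ_\beta$ are polarizable. A morphism of pairs is a homomorphism $f\colon G\to G'$ such that $f_{\trop}$ maps $\beta(\cdot,\uY)$ into $\beta'(\cdot,\uY')$. Then $(G,\beta)\mapsto A_\beta$ is an equivalence from the category of such pairs to the category of log abelian schemes over $(S,\cM)$.
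\end{thm}

\begin{proof}
A section of $G'_{\log}$ that vanishes generically is determined by its class. So the condition on $f$ is equivalent to $f_{\log}(u(\uY))\subset u'(\uY')$. The functor is therefore fully faithful by Theorem \ref{uniformization}.

Let $A=G_{\log}^{(\oY)}/\oY$ be a log abelian scheme. The sheaves $\oX$ and $\oY$ vanish where $\cM$ is trivial. So $G$ is abelian there, and sections of $\oY\subset G_{\log}$ vanish generically. Proposition \ref{period} gives $\theta\colon\oY\to\uY$ with
\[
\dv\langle x,y\rangle=b(x,\theta y).
\]
The pairing of $A$ is positive, and non-zero germs of $\oM$ have non-zero divisor. So $\theta$ is injective.

To prove surjectivity, let $y\in\uY_s$, and choose a trait dominating the strict local ring at $s$. By Proposition \ref{period}, there is $g\in G_{\log}(\fo)$ of class $b(\cdot,y)|_\fo$ with $g_L=0$. The pairing of $A$ over $\fo$ is non-degenerate with values in $\bZ$, so every class is bounded. Hence $g$ defines a section of $A(\fo)$ that vanishes over $L$. By (L3), its vanishing locus is finite over $\fo$, so the $L$-point of this locus extends to $\fo$. The extension is a log morphism, since the log structure of $\fo$ is $\fo\setminus\{0\}$. Thus $g\in\oY_s$, and $\theta(g)=y$ because $b|_\fo$ is non-degenerate.

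So $\theta$ turns the pairing of $A$ into a period lift $\beta$, and $A=A_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Since $\cM\subset\cO_S$, the map $\dv$ is injective, and the only possible period lift is $b$. For any $f\colon G\to G'$, the section $f_{\log}(u(y))$ vanishes generically, so it lies in $u'(\uY')$ by Proposition \ref{period}. Full faithfulness now follows from Theorem \ref{classification}. The stated conditions on $b$ are sufficient by Lemma \ref{polarizable}.

Conversely, suppose that $G$ comes from a log abelian scheme. Then $b$ takes values in $\oM^{\gp}$ and is positive at each $s$. Put $P=\oM_s$. For every $\nu$ in the interior of $\Hom(P,\bR_{\geq0})$, the symmetric form $\nu b(\phi y,y')$ is non-degenerate. It is positive definite when $\nu$ comes from a trait dominating the strict local ring. The interior is connected, so the form is positive definite for all such $\nu$. As $P$ is saturated, $b(\phi y,y)\in P$.

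Finally, let $\cM$ be divisorial. Then $\oM$ is the sheaf of effective Cartier divisors supported in $S\setminus U$. Locally some section of $\oM$ has support $S\setminus U$, so $\oM^{\gp}$ contains all Cartier divisors supported there. Since $\uX|_U=0$, both conditions hold.
\end{proof}

\begin{lem}\label{localchart}
Let $R$ be a strictly henselian noetherian normal domain, $D$ an effective Cartier divisor, and $G$ a semi-abelian scheme over $R$ that is abelian outside $D$. Let $\Gamma$ be the group of Cartier divisors supported in $D$, and $P'\subset\Gamma$ the monoid of effective ones. Choose equations for the elements of $\Gamma$ multiplicatively. Then $P'\to R$ defines an fs log structure $\cM'$ that satisfies the hypothesis of Proposition \ref{tate}, and $b$ defines a $\phi$-positive period lift for $\cM'$.
\end{lem}

\begin{proof}
The monoid $P'$ is fs by Gordan's lemma, and it generates $\Gamma$. The global sections of $\cM'$ are the functions invertible outside $D$, so they are root-closed. Let $X,Y$ be the stalks of $\uX,\uY$ at the closed point. The pairing $b\colon X\times Y\to\Gamma$ is $\phi$-positive for $P'$. An element $x$ vanishes in $\uX_t$ if and only if the divisor $|x|$ avoids $t$, that is, $|x|\in F_t$. By Lemma \ref{pairing}(1), $\uX_t=X/X_{F_t}$ and $\uY_t=Y/Y_{F_t}$. So $b$ induces a $\phi$-positive pairing $\uX\times\uY\to\oM'^{\gp}$.
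\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If (2) holds, then $b$ is a period lift, and $\cQ_b[p^\infty]$ is an extension by Proposition \ref{torsion}. We have just seen that (2) holds when $\cM$ is divisorial. By Proposition \ref{tate}(3), two extensions are uniquely isomorphic over each strict local ring. At each finite level these isomorphisms spread out to \'etale neighborhoods, and they glue by Proposition \ref{tate}(2). This proves uniqueness.

Suppose that $H$ is an extension. To prove (2), we may assume that $S=\Spec R$ is strictly local, with closed point $s$ and chart $P=\oM_s$. Apply Lemma \ref{localchart} to a divisor with support $S\setminus U$. Root-closedness implies that $\Gamma/P^{\gp}$ is torsion free. Write $\Gamma=P^{\gp}\oplus\Gamma'$, and choose the chart $P'$ so that it extends $P$. By Proposition \ref{tate}(3), the pullback of $H$ to $(S,\cM')$ is $\cQ_b[p^\infty]$.

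Fix $k$. By (K3), $H[p^k]$ becomes classical along $P\to\frac1nP$ for some $n$. Let $P''$ be the saturation of $P'+\frac1nP$ in $\frac1nP^{\gp}\oplus\Gamma'$. Let $s''$ be the log point over $s$ with algebraically closed field and chart $P''$. Over $s''$, the group $\cQ_b[p^k]$ is classical, so its surjection onto $\uY_s/p^k\uY_s$ is surjective on $s''$-points. Since $G_{s,\log}$ is a kfl sheaf, each $u(y)$ is thus divisible by $p^k$ in $G_{\log}(s'')$. Taking classes, we see that the $\Gamma'$-component of $b(x,y)$ is divisible by $p^k$. This holds for all $k$, so $b(x,y)\in P^{\gp}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The group $H=\cQ_b[n]$ has the required properties by Proposition \ref{torsion}. Let $H'$ be another such group. As in the previous proof, we may assume that $S$ is strictly local, with closed point $s$. Let $H_0$ be the finite part of $G[n]$. It is open in $H$ and in $H'$, so $H/H_0$ and $H'/H_0$ are kfl locally constant.

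The first quotient is trivialized by a finite Kummer covering, and its descent datum is determined over $s$. Over $s$ it is $\uY_s/n\uY_s$, so it is constant. By Proposition \ref{tate}(1), the identity of the generic fiber extends to a map $H\to H'$ that is the identity on $H_0$. The induced map of locally constant quotients is an isomorphism generically, hence everywhere. So $H\to H'$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Locally, choose surjections $X\to\uX$ and $Y\to\uY$. If the $y_i$ generate $Y$, then $S\setminus U$ is the support of $\sum_ib(\phi y_i,y_i)$.

(1) Group the prime divisors according to their monodromy pairings. This gives
\[
b(x,y)=\sum_\mu\mu(x,y)D_\mu,
\]
where $\mu$ runs through distinct non-zero pairings $X\times Y\to\bZ$ and the $D_\mu$ are reduced divisors without common components. Near $t$, every $\mu$ with $t\in D_\mu$ factors through $\uX_t\times\uY_t$. So the set of germs of the $D_\mu$ at $t$ is independent of the choices. Since $S$ is regular, the $D_\mu$ are Cartier. Let $\cM_G\subset\cO_S$ consist of the functions whose divisor is locally an $\bN$-combination of them. Equations of the $D_\mu$ form a chart. This log structure is root-closed, and $b$ satisfies the required conditions by the displayed formula.

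(2) Apply Lemma \ref{localchart} to a strict local ring, and spread the chart and the period lift out to an \'etale neighborhood. Then use Lemma \ref{polarizable} and Proposition \ref{quotient}.
\end{proof}

We end by showing that normality is needed.

\begin{ex}\label{tacnode}
Let $k=\overline{\mathbb{F}}_p$ and $\fo=k[[t]]$, and let $B$ be a supersingular elliptic curve over $k$, identified with its dual. Take $c_1=0$ and $c_2\in B(\fo)$ whose reduction modulo $t^2$ is a non-zero tangent vector at the origin. By \cite[III.7]{FC90}, there is a degeneration $G_i$ over $\fo$ with $X=Y=\bZ$, with $\widetilde G_i$ classified by $pc_i$, and with $\iota(1)$ lying over $c_i$. Indeed, such data are polarized by $\phi=1$ and $p\colon B\to B$, provided that $b(1,1)>0$.

Both $G_i$ are $\bG_m\times B$ modulo $t^2$. So they glue to a generically abelian semi-abelian scheme $G$ over the reduced ring $R=\fo\times_{\fo/t^2}\fo$. Suppose that its generic $p$-divisible group extends to a log $p$-divisible group $H$, for some generically trivial fs log structure on $R$. Let $H^{\mathrm{mult}}\subset H^\circ$ be the multiplicative part. In Kato's classification (\cite[Theorem 3.1]{Kat23}), the monodromy takes values in the multiplicative part, so $H/H^{\mathrm{mult}}$ is classical.

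By Proposition \ref{tate}(3), the pullback of $H$ to the $i$-th branch, with its standard log structure, is the $p$-divisible group of $[\bZ\to\widetilde G_{i,\log}]$. So $H/H^{\mathrm{mult}}$ restricts to the $p$-divisible group of the $1$-motive $[\bZ\xrightarrow{c_i}B]$. Modulo $t^2$, the connected--\'etale sequence of its $p$-torsion splits if and only if $c_i\in pB(\fo/t^2)=B(k)$. This holds for $i=1$ and fails for $i=2$, a contradiction.
\end{ex}

\end{document}
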